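# Capacity of IRS-aided MIMO Systems with Optimal Phase Shifts: IRSs Need to Be as Large as the Channel Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** An intelligent reflecting surface (IRS) is built to adapt its phase shifts to the channel, but the rate that optimal adaptation delivers in a large multiple-input-multiple-output (MIMO) link has not been determined. We study this rate for continuous or quantized phases, with $L$ elements and an $N\times M$ Rayleigh link, $N\le M$, $N\to\infty$. The decisive quantity is $\alpha=L/(MN)$. If $\alpha\to0$, instantaneous channel state information (CSI) gives no gain per stream over statistical CSI, for arbitrary bounded correlation matrices. For uncorrelated fading, fixed $\alpha$ and $N/M\to0$ (massive MIMO), the ergodic and outage capacities per stream converge to $\log(1+\rho\,\mathcal G(\alpha))$. Here $\rho$ is the signal-to-noise ratio (SNR), and $\mathcal G$ is given by an explicit variational formula of Parisi type. For any other antenna ratio, the same expression is asymptotically correct to within $N/M$ nats per stream. We also give a one-pass algorithm whose SNR gain is within about 1.2 dB of $\mathcal G$. For example, a 3 dB gain in massive MIMO takes between $0.21MN$ and $0.43MN$ elements with continuous phases.

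## I. Introduction

An IRS improves a wireless link by matching the phases of its $L$ elements to the channel. Every element costs hardware and training. A basic design question is therefore what rate a surface of given size supports when its phases are chosen optimally.

With one antenna at each end, the answer is known. The optimal phases align all reflected paths, the received power grows like $L^2$ [2], and quantizing the phases costs a constant factor [3].

MIMO links whose phases depend only on statistical CSI have been analyzed by random matrix theory. The ergodic mutual information (MI) was approximated in [4]. Zhang, Yu and Song [1] obtained a central limit theorem for the MI, approximated the outage probability, and asked how large an IRS needs to be. They found that the benefit of a larger surface soon saturates. Their size analysis leaves out the effect of the phase shifts, because the optimal phases have no closed form.

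For MIMO links with instantaneous CSI, the maximization over the phases is non-convex. Iterative algorithms find stationary points [5], [6], and no elementary formula for the optimizer exists in general [7]. Asymptotic analyses cover particular designs that divide the surface among the streams [8], [9]. For the different task of interference nulling, the number of elements must be comparable to the number of interfering links [10], [11]. Spin glass models have been used to design quantum algorithms for phase selection [12]. To our knowledge, no earlier work determines the optimal rate of a large IRS-aided MIMO link, or the size at which adaptation begins to matter.

In this paper, we find the optimal value without finding the optimizer. We first replace the cascaded channel by a Gaussian one, simultaneously for all phase vectors. A rotational symmetry of this channel then reduces the problem to the ground state of a bipartite spin glass, which we compute.

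### A. Contributions

1. We prove that adapting the phases to the channel yields no gain per stream when $L=o(MN)$, for general correlated channels. This includes the regime $L\asymp M\asymp N$ of [1].
2. For uncorrelated channels and $L\sim\alpha MN$, we determine the capacity per stream exactly when $N/M\to0$, and to within $N/M\le1$ nat otherwise. The outage probability has a sharp transition in the same range of rates.
3. We give a phase design of complexity $O(LMN)$ and compute its asymptotic rate exactly.
4. We show that the saturation found in [1] is only a plateau once the phases are optimized. It ends at $L\asymp MN$, and beyond this size the square law holds for all streams at once.

The exact limit when $N/M\to c>0$ remains open. For that case we prove bounds only.

### B. Organization

Section II describes the model and Section III characterizes the optimal MI. Section IV treats outage and phase design. Section V draws the consequences for the IRS size, Section VI evaluates the bounds, and Section VII concludes. The longer proofs are in the appendices.

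*Notations:* $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms, and $|\cdot|$ is the Euclidean norm. Logarithms are natural. The constant $C$ may change from line to line and does not depend on the dimensions.

## II. System Model

### A. System Model

We use the model of [1], with $M$ transmit antennas, $N$ receive antennas and no direct link. The channel matrix is

$$
\mathbf H(\psi)=\kappa\,\mathbf R_1^{1/2}\mathbf A\mathbf T_1^{1/2}\operatorname{diag}(\psi)\,\mathbf R_2^{1/2}\mathbf B^H\mathbf T_2^{1/2},\qquad \kappa=(LM)^{-1/2}.\tag{1}
$$

The matrices $\mathbf A\in\mathbb C^{N\times L}$ and $\mathbf B\in\mathbb C^{M\times L}$ have independent $\mathcal{CN}(0,1)$ entries, and their columns are $\mathbf a_l$ and $\mathbf b_l$. The channel is called *uncorrelated* if the four correlation matrices are identities. Then

$$
\mathbf H(\psi)=\kappa\sum_{l=1}^L\psi_l\,\mathbf a_l\mathbf b_l^H .\tag{2}
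$$

The phase vector $\psi$ lies in $\Omega^L$. The alphabet $\Omega$ is either the unit circle or the set $\Omega_Q$ of $Q$-th roots of unity, $Q\ge2$. We put

$$
h(x)=\max_{\omega\in\Omega}\operatorname{Re}(\omega x),\qquad w=\mathbb E\,h(g),\quad g\sim\mathcal{CN}(0,1).\tag{3}
$$

Thus $w=\sqrt\pi/2$ for the circle and $w=\frac{Q}{2\sqrt\pi}\sin\frac\pi Q$ for $\Omega_Q$.

As in [1], the normalization makes the mean received power of (2) independent of $L$ for fixed phases. All gains below therefore come on top of the aperture gain.

### B. Mutual Information and Outage Probability

Fix $\rho>0$ and define

$$
f(\mathbf H)=\log\det(\mathbf I_N+\rho\mathbf H\mathbf H^H),\qquad I(\psi)=f(\mathbf H(\psi)),\qquad I^\star=\max_{\psi\in\Omega^L}I(\psi).\tag{4}
$$

The input is isotropic, and the phases are constant over a codeword. In this sense, the ergodic capacities with instantaneous and statistical CSI at the IRS are

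$$
C^\star=\mathbb E I^\star,\qquad C^{\rm stat}=\max_\psi\mathbb E I(\psi).
$$

The smallest achievable outage probability at rate $R$ is $P^\star_{out}(R)=\mathbb P(I^\star<R)$.

We assume $N\le M$. Otherwise, conjugate transposition exchanges the arrays and replaces $\rho$ by $\rho N/M$. Our results thus also cover an uplink with single-antenna users of equal power, where $I(\psi)$ is the sum capacity.

## III. Characterization of the Optimal MI

### A. Assumptions and Existing Results

**Assumption 1.** $N\to\infty$ and $N/M\to c\in[0,1]$.

**Assumption 2.** The spectral norms of $\mathbf R_i$ and $\mathbf T_i$ are bounded.

**Assumption 3.** $L/(MN)\to\alpha\in(0,\infty)$.

Let $\mu_c$ be the Marchenko–Pastur law with ratio $c$ and mean one, with $\mu_0=\delta_1$. Put $\mathcal C_c(x)=\int\log(1+x\lambda)\,d\mu_c(\lambda)$. If $\mathbf V\in\mathbb C^{N\times M}$ has independent $\mathcal{CN}(0,1/M)$ entries, then under Assumption 1, $f(\sqrt x\,\mathbf V)/N\to\mathcal C_c(\rho x)$ in probability [13].

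By Jensen's inequality, $\log(1+x)-\mathcal C_c(x)$ is nondecreasing in $x$. Its limit is $-\int\log\lambda\,d\mu_c=\sum_{j\ge1}c^j/(j(j+1))$. Hence

$$
0\le\log(1+x)-\mathcal C_c(x)\le c .\tag{5}
$$

### B. Small IRSs and General Correlated Channels

**Theorem 1.** *Let Assumption 2 hold and put $\epsilon=(L+M)/(MN)$. Then*

$$
0\le C^\star-C^{\rm stat}\le CN\sqrt{\epsilon\log(2+1/\epsilon)},\tag{6}
$$

*where $C$ depends only on $\rho$, $\Omega$ and the bound in Assumption 2.*

*Proof:* See Appendix A.

**Remark 1.** When $L\asymp M\asymp N$, the right side of (6) is $O(\sqrt{N\log N})$, while the MI is typically of order $N$. In the regime of [1], the best design from statistical CSI is therefore optimal to first order among all designs.

### C. The Capacity with Large IRSs

For $m,v\ge0$ and a function $\phi$ on $\mathbb R^d$, let

$$
\mathcal T_{m,v}\phi(x)=\frac1m\log\mathbb E\,e^{m\phi(x+\sqrt v\,\xi)},\qquad \xi\sim\mathcal N(0,\mathbf I_d).\tag{7}
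$$

For $m=0$ this means $\mathbb E\phi(x+\sqrt v\,\xi)$.

Let $m:[0,1)\to[0,\infty)$ be a nondecreasing step function, with values $m_0,\dots,m_k$ on consecutive intervals of lengths $v_0,\dots,v_k$. Regard $h$ as a function on $\mathbb R^2$ and put $\Phi(m)=\mathcal T_{m_0,v_0}\cdots\mathcal T_{m_k,v_k}h(0)$.

**Definition 1.** The *IRS gain* is

$$
\mathcal G(\alpha)=\frac{\mathcal P(\alpha)^2}{2\alpha},\qquad
\mathcal P(\alpha)=\inf_{m,\ \chi>0}\left\{\alpha\Phi(m)+\frac{\alpha\chi}2+\int_0^1\frac{dt}{\chi+\int_t^1m(s)\,ds}\right\}.\tag{8}
$$

It depends only on $\alpha$ and $\Omega$.

**Theorem 2.** *(Capacity with optimal phase shifts) For uncorrelated channels under Assumptions 1 and 3,*

$$
\mathcal C_c(\rho\,\mathcal G(\alpha))\le\liminf\frac{C^\star}N\le\limsup\frac{C^\star}N\le\log(1+\rho\,\mathcal G(\alpha)).\tag{9}
$$

*The two bounds differ by at most $c$. In particular, if $N/M\to0$, then*

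$$
\frac{C^\star}{N}\longrightarrow\log(1+\rho\,\mathcal G(\alpha)).\tag{10}
$$

The proof rests on two propositions. Let $\mathbf W_1,\dots,\mathbf W_L\in\mathbb C^{N\times M}$ have independent $\mathcal{CN}(0,1)$ entries, and put

$$
\mathbf W(\psi)=\kappa\sum_{l=1}^L\psi_l\mathbf W_l .\tag{11}
$$

**Proposition 1.** *(Gaussian equivalence) Under the hypotheses of Theorem 2,*

$$
\Big|C^\star-\mathbb E\max_\psi f(\mathbf W(\psi))\Big|=O(N^{3/4}\log N).
$$

*Proof:* See Appendix B.

**Proposition 2.** *Let $\mathbf G\in\mathbb C^{n\times L}$ have independent $\mathcal{CN}(0,1)$ entries, and put $Z=\max_{\psi\in\Omega^L}|\mathbf G\psi|/\sqrt{nL}$. If $n\to\infty$ and $L/n\to\alpha\in(0,\infty)$, then $Z\to\sqrt{\mathcal G(\alpha)}$ in $L^2$.*

*Proof:* See Appendix C.

*Proof of Theorem 2:* By Proposition 1, we may work with (11). Let $n=MN$, and let $\mathbf G$ have the vectorized matrices $\mathbf W_l$ as columns. Then $\max_\psi\|\mathbf W(\psi)\|_F^2=NZ^2$. Concavity of the logarithm gives $f(\mathbf W(\psi))\le N\log(1+\rho Z^2)$, and Proposition 2 gives the upper bound.

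For the lower bound, choose a maximizer $\psi^*$ of $|\mathbf G\psi|$ as a measurable function of $\mathbf G^H\mathbf G$. Multiplying $\mathbf G$ on the left by a unitary matrix changes neither its law nor $\mathbf G^H\mathbf G$. So the direction of $\mathbf G\psi^*$ is uniform on the sphere of $\mathbb C^n$ and independent of $Z$.

This means that $\mathbf W(\psi^*)$ has the law of $Z\sqrt N\,\mathbf V/\|\mathbf V\|_F$, with $\mathbf V$ as in Section III-A. Hence $f(\mathbf W(\psi^*))/N\to\mathcal C_c(\rho\,\mathcal G(\alpha))$ in probability. Fatou's lemma and (5) finish the proof. ∎

**Remark 2.** In massive MIMO, an optimally tuned IRS multiplies the SNR of every stream by the same factor $\mathcal G(\alpha)$. To first order, it is enough to maximize $\|\mathbf W(\psi)\|_F$ in the equivalent channel, and this choice does not depend on $\rho$.

**Remark 3.** For $Q=2$, Proposition 2 concerns the ground state of the Hopfield model with Gaussian patterns, whose free energy was recently determined in [14], [15]; see also [16]. We need complex phases, so we include a full proof. Its key idea, that the disorder is log-concave conditionally on a configuration, is due to Aronow and Lopatto [17]. We use it in the manner of Chen, Ho and Issa [18], together with the interpolations of Guerra [19] and Barbier and Macris [20]. See also [21] for interpolation in non-convex models.

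## IV. Outage Probability and Phase Shift Design

### A. Outage Probability

**Theorem 3.** *Under the hypotheses of Theorem 2, let $r_-<\mathcal C_c(\rho\,\mathcal G(\alpha))$ and $r_+>\log(1+\rho\,\mathcal G(\alpha))$. There is $\eta>0$ such that, for large $N$,*

$$
P^\star_{out}(Nr_-)\le e^{-\eta MN},\qquad P^\star_{out}(Nr_+)\ge1-e^{-\eta MN}.
$$

*Proof:* We use the Lipschitz bounds of Appendix A. Outside an event of probability $e^{-L}$ we have $\|\mathbf B\|\le C\sqrt L$, and then $I^\star$ is $C\sqrt{N/M}$-Lipschitz in $\mathbf A$. The function $\mathbb E[I^\star\mid\mathbf B]$ is $C\sqrt{N/M}$-Lipschitz in $\mathbf B$. Gaussian concentration gives

$$
\mathbb P(|I^\star-C^\star|>\delta N)\le4e^{-\delta^2MN/C}+e^{-L}.
$$

Now apply Theorem 2. ∎

For $c=0$, the limit (10) is thus also the outage capacity per stream at every fixed outage level.

### B. Phase Shift Design

The following rule is a matrix version of the greedy construction in [22]. It takes $O(LMN)$ operations.

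**Algorithm 1.** Split the elements into $J$ groups whose sizes differ by at most one. Set $\psi_l=1$ in the first group. For $j=2,\dots,J$:

1. Let $\mathbf S=\kappa\sum\psi_l\mathbf a_l\mathbf b_l^H$, summed over the first $j-1$ groups.
2. For each $l$ in group $j$, choose $\psi_l\in\Omega$ to maximize $\operatorname{Re}(\psi_l\mathbf b_l^H\mathbf S^H\mathbf a_l)$.

Put $\nu=w\sqrt\alpha$ and

$$
\gamma_1=\frac1J,\qquad\gamma_{j+1}=\Big(\sqrt{\gamma_j}+\frac\nu J\Big)^2+\frac1J.\tag{12}
$$

**Theorem 4.** *Under the hypotheses of Theorem 2 and for fixed $J$, the output of Algorithm 1 satisfies $I(\psi)/N\to\mathcal C_c(\rho\gamma_J)$ in probability.*

*Proof:* See Appendix D.

Up to terms of order $J^{-2}$, (12) is the Euler scheme for $\gamma'=1+2\nu\sqrt\gamma$, $\gamma(0)=0$, on $[0,1]$. This equation has a unique solution. Separating variables, we find that as $J\to\infty$,

$$
\gamma_J\to\gamma(1)=\underline{\mathcal G}(\alpha):=\Big(\frac z{2\nu}\Big)^2,\quad\text{where } z>0\text{ solves } z-\log(1+z)=2\nu^2.\tag{13}
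$$

**Corollary 1.** *For every $\alpha>0$,*

$$
1+\max\{\tfrac43\nu,\ \nu^2\}\le\underline{\mathcal G}(\alpha)\le\mathcal G(\alpha)\le(1+\nu)^2.\tag{14}
$$

*Proof:* Insert $\gamma(t)\ge\max\{t,\nu^2t^2\}$ into $\gamma(1)=1+2\nu\int_0^1\sqrt\gamma$ to get the first inequality. The second follows from Theorems 2 and 4 with $c=0$. For the third, take $m=0$ and $\chi=\sqrt{2/\alpha}$ in (8), and use $\Phi(0)=\sqrt2\,w$. ∎

## V. How Large the IRS Needs to Be

### A. The Threshold

We need one bound that holds for all sizes.

**Proposition 3.** *For uncorrelated channels, all $N\le M$ and all $L$,*

$$
C^\star\ge N\log\Big(1+\rho w^2\frac L{MN}\Big(1-\frac1N\Big)\Big)-2\sqrt{\rho N}.
$$

*Proof:* See Appendix D.

**Corollary 2.** *For uncorrelated channels under Assumption 1,*

$$
\frac{C^\star-C^{\rm stat}}N\to0\quad\text{if and only if}\quad\frac L{MN}\to0 .
$$

*Proof:* Theorem 1 gives the "if" part. For the converse, note that $\mathbb EI(\psi)$ does not depend on $\psi$.

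Suppose that $L/(MN)\to\alpha\in(0,\infty)$ along a subsequence. Theorem 4 with $J=1$ and the concentration in Appendix A give $C^{\rm stat}/N\to\mathcal C_c(\rho)$. By (14), this is strictly less than the lower bound in (9).

If $L/(MN)\to\infty$ along a subsequence, then $C^\star/N\to\infty$ by Proposition 3. Jensen's inequality gives $C^{\rm stat}/N\le\log(1+\rho)$. ∎

**Remark 4.** With fixed phases, the rate per stream saturates once $L\gg M$, as found in [1]. With optimal phases it stays at that level throughout $M\ll L\ll MN$, and then grows without bound.

### B. The Square Law for Many Streams

Under the hypotheses of Theorem 2, Proposition 3 and (14) give, for every $c\in[0,1]$,

$$
\log(1+\rho w^2\alpha)\le\liminf\frac{C^\star}N\le\limsup\frac{C^\star}N\le\log\big(1+\rho(1+w\sqrt\alpha)^2\big).\tag{15}
$$

The gap is at most $2\log(1+1/(w\sqrt\alpha))$, which vanishes as $\alpha\to\infty$. A very large surface with continuous phases thus gives every stream the SNR gain $\pi L/(4MN)$. Multiplied by the aperture gain, this is the $L^2$ law of [2], reduced by the number of entries of the channel matrix.

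## VI. Numerical Results

Table I evaluates the bounds (14) for continuous phases. The values come from the formulas, not from simulations.

**Table I. Bounds on the IRS gain.**

| $\alpha=L/(MN)$ | 0.01 | 0.1 | 1 | 10 |
|---|---|---|---|---|
| $\underline{\mathcal G}$, Algorithm 1 (dB) | 0.5 | 1.5 | 4.4 | 10.5 |
| $(1+\nu)^2$, upper bound (dB) | 0.7 | 2.1 | 5.5 | 11.6 |

The ratio of the two bounds is an explicit function of $\nu$ alone. Numerically, its maximum is about 1.2 dB, so this figure applies to every alphabet. Solving for $\mathcal G=2$ shows that a 3 dB gain in massive MIMO needs more than $0.21MN$ elements with continuous phases. Algorithm 1, with $J$ large, attains it with $0.43MN$.

## VII. Conclusion

Phase adaptation raises the rate per stream of a large uncorrelated Rayleigh MIMO link exactly when the number of elements is at least of the order of $MN$. Below that size it gives no gain per stream for correlated channels either. At that size we determined the capacity per stream of massive MIMO, and bounded it within one nat for every antenna ratio. Two problems remain: closing the gap in (9) when $c>0$, and extending (10) to correlated channels.

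## Appendix A: Proof of Theorem 1

Put $\mathbf Q=(\mathbf I_N+\rho\mathbf H\mathbf H^H)^{-1}$ and $\widetilde{\mathbf Q}=(\mathbf I_M+\rho\mathbf H^H\mathbf H)^{-1}$. Then

$$
\mathbf K:=\frac{\partial f}{\partial\overline{\mathbf H}}=\rho\mathbf Q\mathbf H,\qquad\|\mathbf K\|\le\frac{\sqrt\rho}2,\qquad d\mathbf K=\rho\,\mathbf Q\,d\mathbf H\,\widetilde{\mathbf Q}-\mathbf K\,d\mathbf H^H\mathbf K.\tag{16}
$$

So $f$ is $\sqrt{\rho N}$-Lipschitz in the Frobenius norm. The matrix $\mathbf H(\psi)$ is $C\kappa\|\mathbf B\|$-Lipschitz in $\mathbf A$ and $C\kappa\|\mathbf A\|$-Lipschitz in $\mathbf B$. Both $\kappa\mathbb E\|\mathbf A\|$ and $\kappa\mathbb E\|\mathbf B\|$ are at most $C\kappa\sqrt{L+M}=C\sqrt{N\epsilon/L}$.

*Step 1: Finite alphabets.* Given $\mathbf B$, the variable $I(\psi)-\mathbb E[I(\psi)\mid\mathbf B]$ is sub-Gaussian with parameter $C\sqrt N\kappa\|\mathbf B\|$. The variable $\mathbb E[I(\psi)\mid\mathbf B]-\mathbb EI(\psi)$ is sub-Gaussian with parameter $C\sqrt N\kappa\mathbb E\|\mathbf A\|$. The maximal inequality for $Q^L$ sub-Gaussian variables gives

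$$
\mathbb E\max_{\psi\in\Omega_Q^L}\big(I(\psi)-\mathbb EI(\psi)\big)\le CN\sqrt{\epsilon\log Q}.
$$

*Step 2: The circle.* Let $S=\sup\|\mathbf H(d)\|_F$, over $d\in\mathbb C^L$ with $\max_l|d_l|\le1$. By convexity, the supremum is attained at a phase vector. Rounding it to $\Omega_8^L$ moves each coordinate by less than $1/2$, so $S\le2\max_{\Omega_8^L}\|\mathbf H(\psi)\|_F$.

We have $\mathbb E[\|\mathbf H(\psi)\|_F\mid\mathbf B]\le C\kappa\sqrt N\|\mathbf B\|_F$. The maximal inequality then gives $\mathbb ES\le C\sqrt N(1+\sqrt\epsilon)$. Therefore

$$
\text{rounding to }\Omega_Q^L\text{ lowers }\mathbb E\max_\psi I(\psi)\text{ by at most }\tfrac\pi Q\sqrt{\rho N}\,\mathbb ES\le CN(1+\sqrt\epsilon)/Q.\tag{17}
$$

Taking $Q=\lceil2+\epsilon^{-1/2}\rceil$ proves (6). ∎

The bound (17) also holds for the channel (11), because $\|\mathbf W(\psi)\|_F$ has mean at most $\sqrt N$ and is $M^{-1/2}$-Lipschitz in $(\mathbf W_l)$.

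## Appendix B: Proof of Proposition 1

By (17) with $Q=\lceil2N^{1/4}\rceil$, it suffices to prove the bound $CN^{3/4}\log Q$ for $\Omega_Q$.

*Step 1: Interpolation.* Given $\mathbf B$, the families $\mathbf H(\psi)$ and $\mathbf W(\psi)$ are circular Gaussian, and different rows are independent. Within a row,

$$
\mathbb E\big[\overline{H_{ij}(\psi)}H_{ij'}(\psi')\mid\mathbf B\big]-\mathbb E\big[\overline{W_{ij}(\psi)}W_{ij'}(\psi')\big]=\frac{[\boldsymbol\Delta_{\psi\psi'}]_{jj'}}M,
$$

where

$$
\boldsymbol\Delta_{\psi\psi'}=\frac1L\sum_l\overline{\psi_l}\psi_l'(\mathbf b_l\mathbf b_l^H-\mathbf I).
$$

Take the two families independent, and put $\mathbf H_t=\sqrt t\,\mathbf H+\sqrt{1-t}\,\mathbf W$. Define

$$
\varphi(t)=\frac1\beta\mathbb E\log\sum_\psi e^{\beta f(\mathbf H_t(\psi))}.
$$

At $t=0$ and $t=1$, this is within $L\log Q/\beta$ of the corresponding expected maximum.

Let $\langle\cdot\rangle$ average over independent $\psi,\psi'$ drawn with weights proportional to $e^{\beta f(\mathbf H_t(\psi))}$. Gaussian integration by parts and (16) give

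$$
\varphi'(t)=\frac1M\mathbb E\Big\langle\rho\operatorname{Tr}\mathbf Q_\psi\operatorname{Tr}(\widetilde{\mathbf Q}_\psi\boldsymbol\Delta_{\psi\psi})+\beta\operatorname{Tr}(\mathbf K_\psi\boldsymbol\Delta_{\psi\psi}\mathbf K_\psi^H)-\beta\operatorname{Tr}(\mathbf K_\psi\boldsymbol\Delta_{\psi\psi'}\mathbf K_{\psi'}^H)\Big\rangle .
$$

Let $\mathcal U$ be the set of $M\times M$ matrices with rank at most $N$ and norm at most one. It contains $\mathbf I-\widetilde{\mathbf Q}_\psi$ and $(4/\rho)\mathbf K_{\psi'}^H\mathbf K_\psi$. Put

$$
\Gamma=\sup_{\mathbf U\in\mathcal U}\frac1L\sum_l\big|\mathbf b_l^H\mathbf U\mathbf b_l-\operatorname{Tr}\mathbf U\big|.
$$

Then $|\operatorname{Tr}(\mathbf U\boldsymbol\Delta_{\psi\psi'})|\le\Gamma$ for all $\psi,\psi'$ and all $\mathbf U\in\mathcal U$. Also, $\boldsymbol\Delta_{\psi\psi}$ does not depend on $\psi$, and $\mathbb E|\operatorname{Tr}\boldsymbol\Delta_{\psi\psi}|\le\sqrt{M/L}$. Hence

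$$
|\varphi'(t)|\le\frac{\rho N}M\Big(\sqrt{M/L}+\mathbb E\Gamma\Big)+\frac{\beta\rho}{2M}\mathbb E\Gamma.\tag{18}
$$

*Step 2: The bound on $\Gamma$.* Put $\xi_l(\mathbf U)=\operatorname{Re}\operatorname{Tr}(\mathbf U(\mathbf b_l\mathbf b_l^H-\mathbf I))$. The set $\mathcal U$ is invariant under multiplication by the imaginary unit, so $\Gamma\le2\sup_{\mathbf U}L^{-1}\sum_l|\xi_l(\mathbf U)|$. Moreover, $\mathbb E|\xi_l(\mathbf U)|\le\|\mathbf U\|_F\le\sqrt N$.

Let $\varepsilon_l$ be independent random signs. Symmetrization and the contraction principle [23, Lemma 6.3 and Theorem 4.12] give

$$
\mathbb E\Gamma\le2\sqrt N+C\,\mathbb E\sup_{\mathbf U}\frac1L\sum_l\varepsilon_l\xi_l(\mathbf U)\le2\sqrt N+CN\,\mathbb E\Big\|\frac1L\sum_l(\mathbf b_l\mathbf b_l^H-\mathbf I)\Big\|.
$$

The second inequality uses the bound $N$ on the nuclear norm of $\mathbf U$, and then removes the signs. For $L\ge M$, the last expectation is at most $C\sqrt{M/L}$ [24, Section 4.6]. Since $M/L=O(1/N)$, we get $\mathbb E\Gamma\le C\sqrt N$.

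With $\beta=MN^{1/4}$, both (18) and $L/\beta$ are $O(N^{3/4})$. ∎

## Appendix C: Proof of Proposition 2

The variable $Z$ is $n^{-1/2}$-Lipschitz in $\mathbf G$, so it suffices to find the limit of $\mathbb EZ$.

Identify $\mathbb C^d$ with $\mathbb R^{2d}$ and write $x\cdot y=\operatorname{Re}x^Hy$. In this appendix, Gaussian arrays have independent $\mathcal N(0,1)$ real coordinates, as does $\widetilde{\mathbf G}=\sqrt2\,\mathbf G$. Until the last step, $\alpha$ stands for $L/n$.

Let $\mathbb S=\{u\in\mathbb C^n:|u|^2=n\}$, and give the pairs $\sigma=(\psi,u)\in\Omega^L\times\mathbb S$ the uniform law. Then

$$
E_n:=\frac1n\mathbb E\max_\sigma\frac{u\cdot\widetilde{\mathbf G}\psi}{\sqrt n}=\sqrt{2\alpha}\,\mathbb EZ,
$$

and we must prove that $E_n\to\mathcal P(\alpha)$.

Fix $\beta\ge2$, and put $k=\lceil\beta^4\rceil$ and $m_j=j\beta/k$ for $0\le j\le k$. For a sequence $q$, write $\Delta q_j=q_j-q_{j-1}$ with $q_{-1}=0$. Constants in $C$ and $O(\cdot)$ do not depend on $\beta$. The symbols $O_\beta(\cdot)$ and $o(1)$ refer to $n\to\infty$ at fixed $\beta$, uniformly in the other parameters.

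### Step 1: The interpolating system

Let $t\in[0,1]$, and let $a=(a_0,\dots,a_{k-1})$ and $b=(b_0,\dots,b_{k-1})$ have nonnegative increments. With independent Gaussian vectors $z_j\in\mathbb C^L$ and $y_j\in\mathbb C^n$, put

$$
X_k=\sqrt{t/n}\;u\cdot\widetilde{\mathbf G}\psi+\sum_{j<k}\Big(\sqrt{\Delta a_j}\,z_j\cdot\psi+\sqrt{\Delta b_j}\,y_j\cdot u\Big).
$$

Level $0$ consists of $(\widetilde{\mathbf G},y_0,z_0)$, level $j$ of $(y_j,z_j)$ for $0<j<k$, and level $k$ of $\sigma$. Let $\mathbb E_j$ integrate level $j$, and let $\mathcal F_j$ be generated by the levels up to $j$. Define

$$
X_{j-1}=\frac1{m_j}\log\mathbb E_je^{m_jX_j},\qquad F(t,a,b)=\frac1n\mathbb EX_0-\frac\beta2(\alpha t+\alpha a_{k-1}+b_{k-1}).
$$

Let $\mathbb Q$ be the probability measure with density

$$
\prod_{j=1}^ke^{m_j(X_j-X_{j-1})}=\exp\Big(\beta X_k-\frac\beta k\sum_{j<k}X_j\Big).\tag{19}
$$

In the rest of Step 1 and in Step 2, expectations and covariances are under $\mathbb Q$.

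Differentiate the recursion in the Gaussian variables of levels up to $j$. This gives $\nabla X_j=\mathbb E[\nabla X_{j+1}\mid\mathcal F_j]$ and

$$
\nabla^2X_j=\mathbb E[\nabla^2X_{j+1}\mid\mathcal F_j]+m_{j+1}\operatorname{Cov}(\nabla X_{j+1}\mid\mathcal F_j).
$$

Since $X_k$ is linear in these variables, iteration yields

$$
\nabla X_j=\mathbb E[\nabla X_k\mid\mathcal F_j],\qquad\nabla^2X_j\succeq m_1\operatorname{Cov}(\nabla X_k\mid\mathcal F_j).\tag{20}
$$

In particular, every $X_j$ is convex.

Let $\langle\cdot\rangle_j$ be the expectation over $\sigma,\sigma'$ that are conditionally independent given $\mathcal F_j$. Put

$$
\mathsf P=\psi^H\psi'/n,\qquad\mathsf R=u^Hu'/n,\qquad P_j=\langle\mathsf P\rangle_j,\qquad R_j=\langle\mathsf R\rangle_j.
$$

The numbers $nP_j$ and $nR_j$ are second moments of martingales. So $P_j\in[0,\alpha]$ and $R_j\in[0,1]$ are nondecreasing in $j$.

Suppose that a parameter $\theta$ enters $X_k$ through a term $\sqrt\theta\,g\cdot\phi(\sigma)$, with $g$ Gaussian of level $i$. Then $\partial_\theta\mathbb EX_0=\mathbb E[g\cdot\phi]/(2\sqrt\theta)$. Integrating by parts against (19) turns this into

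$$
\frac\beta2\Big(\mathbb E|\phi|^2-\frac1k\sum_{i\le j<k}\langle\phi(\sigma)\cdot\phi(\sigma')\rangle_j\Big).
$$

Applied to $t$, $\Delta a_i$ and $\Delta b_i$, this gives

$$
\partial_tF=-\frac\beta{2k}\sum_{j<k}\langle\operatorname{Re}\mathsf R\overline{\mathsf P}\rangle_j,\qquad\partial_{a_j}F=-\frac\beta{2k}P_j,\qquad\partial_{b_j}F=-\frac\beta{2k}R_j.\tag{21}
$$

These formulas extend by continuity to zero variances.

### Step 2: Concentration of the overlap

**Lemma 1.** *If $\Delta b_j\ge k^{-2}$ for all $j$, then $k^{-1}\sum_{j<k}\langle|\mathsf R-R_j|\rangle_j\le5k^{-1/2}+o(1)$.*

*Proof:* Put

$$
s_j=\sqrt{\Delta b_j},\quad v_j=\mathbb E[u\mid\mathcal F_j],\quad\mathbf C_j=\operatorname{Cov}(u\mid\mathcal F_j),\quad\delta_j=\mathbb E[|v_{j+1}-v_j|^2\mid\mathcal F_j].
$$

Here $\mathbf C_j$ is a real $2n\times2n$ matrix and $v_k=u$. Orthogonality of martingale increments gives $\sum_{j<k}\mathbb E\delta_j\le n$.

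(i) We show that $u^Hu'$ is close to $|v_j|^2$. Fix $1\le j<k$, condition on $\mathcal F_{j-1}$, and put $Y=y_j-m_j\nabla_{y_j}X_j$. Level $j$ has Gaussian density tilted by $e^{m_jX_j}$, and $\nabla_{y_j}X_j=s_jv_j$. Integration by parts therefore gives, conditionally,

$$
\mathbb E[YY^T]=\mathbf I-m_j\mathbb E[\nabla^2_{y_j}X_j]\preceq\mathbf I,\qquad\mathbb E[Yv_j^T]=s_j^{-1}\mathbb E[\nabla_{y_j}^2X_j]\succeq m_1s_j\,\mathbb E[\mathbf C_j].
$$

By Cauchy–Schwarz, $\|\mathbb E[Yv_j^T]\|\le\sqrt n$. Hence $\|\mathbb E[\mathbf C_j\mid\mathcal F_{j-1}]\|=O_\beta(\sqrt n)$.

Now $\mathbf C_{j-1}=\mathbb E[\mathbf C_j\mid\mathcal F_{j-1}]+\operatorname{Cov}(v_j\mid\mathcal F_{j-1})$, and $\operatorname{Tr}\mathbf C_{k-1}=\delta_{k-1}$. So $\|\mathbf C_j\|\le\delta_j+O_\beta(\sqrt n)$ for every $j<k$.

Write $u^Hu'-|v_j|^2=(u-v_j)^Hu'+v_j^H(u'-v_j)$. Each term has conditional second moment at most $2n\|\mathbf C_j\|$. Thus

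$$
\big\langle\big|u^Hu'-|v_j|^2\big|\big\rangle_j\le\sqrt{8n\,\mathbb E\delta_j}+O_\beta(n^{3/4}).\tag{22}
$$

(ii) We show that $|v_j|^2$ is close to its mean. By (19) and (20), the Gaussian variables have, given $\sigma$, a density $e^{-V}$ with $\nabla^2V\succeq\mathbf I$. Under such a density, a linear form $\ell\cdot g$ has variance at most $|\ell|^2$, by the Brascamp–Lieb inequality [25]. Hence $\operatorname{Var}(y_j\cdot u\mid\sigma)\le n$.

Let $\mathbf D$ be diagonal with entries in $\Omega$, and let $\mathbf U$ be unitary. The map

$$
(\psi,u,\widetilde{\mathbf G},z_j,y_j)\mapsto(\mathbf D\psi,\mathbf Uu,\mathbf U\widetilde{\mathbf G}\mathbf D^H,\mathbf Dz_j,\mathbf Uy_j)
$$

preserves $\mathbb Q$ and $y_j\cdot u$. These maps act transitively on the pairs $\sigma$. So $\mathbb E[y_j\cdot u\mid\sigma]$ is constant, and $\operatorname{Var}(y_j\cdot u)\le n$.

For $1\le j<k$, conditional integration by parts against (19) gives

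$$
\mathbb E[y_j\cdot u\mid\mathcal F_{j-1}]=\beta s_j\Big(n-\frac{\Sigma_j}k\Big),\qquad\Sigma_j:=\sum_{j\le i<k}\mathbb E[|v_i|^2\mid\mathcal F_{j-1}].
$$

So $\Sigma_j$ has standard deviation $O_\beta(\sqrt n)$. With $\Sigma_k=0$, the same holds for

$$
\Sigma_j-\mathbb E[\Sigma_{j+1}\mid\mathcal F_{j-1}]=\mathbb E[|v_j|^2\mid\mathcal F_{j-1}]=|v_{j-1}|^2+\delta_{j-1}.
$$

Also $|v_{k-1}|^2+\delta_{k-1}=n$. Consequently, for every $j<k$,

$$
\mathbb E\big||v_j|^2-nR_j\big|\le2\mathbb E\delta_j+O_\beta(\sqrt n).\tag{23}
$$

Add (22) and (23), divide by $n$, and average over $j$. The result is at most $\sqrt{8/k}+2/k+o(1)$. ∎

### Step 3: A sum rule

Let $r$ belong to the compact convex set $\mathcal R=\{0\le r_0\le\dots\le r_{k-1}\le1\}$. Solve

$$
\dot b(s)=P(1-s,\,sr,\,b(s)),\qquad b_j(0)=(j+1)/k^2,\qquad0\le s\le1 .
$$

The increments of $b(s)$ never decrease. The map $P$ is a smooth function of the square roots of the variances, so it is continuous, and locally Lipschitz in $b$ when $\Delta b_j\ge k^{-2}$. The solution is therefore unique and continuous in $r$.

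Put $p=p(r)=b(1)-b(0)$, so that $0\le p_0\le\dots\le p_{k-1}\le\alpha$. By (21),

$$
\frac d{ds}F(1-s,sr,b(s))=\frac\beta{2k}\sum_{j<k}\Big(\big\langle\operatorname{Re}(\mathsf R-R_j)\overline{\mathsf P}\big\rangle_j-r_jP_j\Big).
$$

Since $|\mathsf P|\le\alpha$, Lemma 1 shows that the first terms contribute $O(1/\beta)+o(1)$. By (21), removing $b(0)$ at both ends costs at most $\beta/k$. Hence

$$
F(1,0,0)=F(0,r,p)+\frac\beta{2k}\sum_{j<k}r_jp_j+O(1/\beta)+o(1).\tag{24}
$$

Set $r_k=1$ and $p_k=\alpha$. For a sequence $q$, write $\mathcal N_q[\phi]=\mathcal T_{m_0,\Delta q_0}\cdots\mathcal T_{m_k,\Delta q_k}\phi(0)$. Let $\ell(y)=\sqrt n|y|$.

The functions $h$ and $\ell$ are maxima of linear forms over $\Omega$ and $\mathbb S$. Let $h_\beta$ and $\ell_\beta$ be their soft versions, in which the maximum is replaced by $\beta^{-1}\log\int e^{\beta(\cdot)}$ under the uniform law. Then $\mathcal T_{\beta,v}h_\beta=h_\beta+\beta v/2$ and $\mathcal T_{\beta,v}\ell_\beta=\ell_\beta+\beta vn/2$. The system factorizes at $t=0$, and so

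$$
F(0,r,p)=\alpha\mathcal N_r[h_\beta]+\frac1n\mathcal N_p[\ell_\beta]-\beta\alpha.\tag{25}
$$

Next we remove the softening. Put $d=1$ for $\Omega$ and $d=n$ for $\mathbb S$. By a covering argument and transitivity, a ball of radius $\beta^{-2}\sqrt d$ centered in the set has measure at least $(3\beta^2)^{-2d}$. This has two consequences.

First, $F(1,0,0)+\beta\alpha/2=E_n+O(\log\beta/\beta)$, because $\mathbb E\|\widetilde{\mathbf G}\|\le C\sqrt n$. Second, for $\phi=h$ or $\phi=\ell$,

$$
0\le\phi(y)-\phi_\beta(y)\le\beta^{-2}\sqrt d\,|y|+2d\beta^{-1}\log(3\beta^2).
$$

Let $\mathbb E_\phi$ be the expectation under the tilted law associated with $\mathcal N_q[\phi]$, defined as in (19). Jensen's inequality, applied at each level, gives

$$
\mathcal N_q[\phi']\ge\mathcal N_q[\phi]+\mathbb E_\phi[\phi'-\phi].\tag{26}
$$

Take $\phi'=\phi+\sqrt d|y|$ and use $0\le\phi\le\sqrt d|y|$. We obtain

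$$
\mathbb E_\phi[\sqrt d|y|]\le\mathcal N_q[2\sqrt d|y|]\le\beta^{-1}\log\mathbb Ee^{2\beta\sqrt{dq_k}|\xi|}\le C\beta d.
$$

Now take $\phi'=\phi_\beta$ in (26). This shows that $0\le\mathcal N_q[\phi]-\mathcal N_q[\phi_\beta]\le Cd\log\beta/\beta$.

Combining these estimates with (24) and (25), and summing by parts, we get for every $r\in\mathcal R$ and $p=p(r)$,

$$
E_n=\alpha\mathcal N_r[h]+\frac1n\mathcal N_p[\ell]-\frac12\sum_{j=0}^km_j\Delta(rp)_j+O\Big(\frac{\log\beta}\beta\Big)+o(1).\tag{27}
$$

### Step 4: The spherical term

Join $(r_{j-1},p_{j-1})$ to $(r_j,p_j)$ by any nondecreasing smooth arc, on which we set $m=m_j$. The integrals below run along the resulting curve from $(0,0)$ to $(1,\alpha)$. They do not depend on the choice of arcs, since each can be written in terms of the endpoints.

For $\lambda,\chi>0$, define $\Lambda$ and $D$ on the curve by

$$
d\Lambda=m\,dp,\qquad dD=-m\,dr,
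$$

with terminal values $\lambda$ and $\chi$. Assume that the initial value $\Lambda_0$ is positive.

We have $\ell(y)\le\phi_\lambda(y):=|y|^2/(2\lambda)+\lambda n/2$. Gaussian integration gives

$$
\frac1n\mathcal N_p[\phi_\lambda]=\Xi_\lambda:=\frac\lambda2+\int\frac{dp}\Lambda .
$$

Integration by parts gives $\int mp\,dr=\int D\,dp-\alpha\chi$ and $\int mr\,dp=\lambda-\int\Lambda\,dr$. With $x=\Lambda D/2$, it follows that

$$
\Xi_\lambda-\frac12\int m\,d(rp)=\frac{\alpha\chi}2+\int\frac{dr}D+\int(1-x)\Big(\frac{dp}\Lambda-\frac{dr}D\Big).\tag{28}
$$

Consider the step function equal to $m_j$ on $[r_{j-1},r_j)$. For this function, $\mathcal N_r[h]$ is the term $\Phi(m)$ in (8), and $\int dr/D$ is the last term in (8).

### Step 5: Conclusion

*Upper bound.* Fix $\chi>0$ and a step function $m$ with values in $\{m_0,\dots,m_k\}$. Let $r\in\mathcal R$ encode it, and put $p=p(r)$. Choose $\lambda$ so that $x=1$ on the arc with $m=0$, where $\Lambda$ and $D$ are constant.

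On the other arcs, $d\log x=m(dp/\Lambda-dr/D)$. Let $x_j$ be the value of $x$ at $(r_j,p_j)$, and put $\vartheta(x)=x-1-\log x\ge0$. Since $\vartheta(x_0)=0$, the last integral in (28) equals

$$
-\sum_{j=1}^k\frac{\vartheta(x_j)-\vartheta(x_{j-1})}{m_j}=-\frac{\vartheta(x_k)}{m_k}-\sum_{j=1}^{k-1}\vartheta(x_j)\Big(\frac1{m_j}-\frac1{m_{j+1}}\Big)\le0 .
$$

By (27), $\limsup E_n$ is at most the functional in (8) at $(m,\chi)$, plus $O(\log\beta/\beta)$. As $\beta\to\infty$, the grid $\{m_j\}$ becomes dense in $[0,\infty)$. The functional is continuous in the values of a fixed step function. Hence $\limsup E_n\le\mathcal P(\alpha)$.

*Lower bound.* Given $p$, the integral $\int dp/\Lambda^2$ decreases strictly from $\infty$ to $0$ as $\Lambda_0$ increases from $0$ to $\infty$. So exactly one $\lambda$ makes it equal to $1/2$. This $\lambda$ is continuous in $p$, and $\lambda\le\beta\alpha+\sqrt{2\alpha}$.

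Define $\widehat r(p)\in\mathcal R$ by $d\widehat r=2\,dp/\Lambda^2$. The map $r\mapsto\widehat r(p(r))$ is continuous from $\mathcal R$ to itself. By Brouwer's theorem it has a fixed point $r$.

At this point, choose arcs with $dr=2\,dp/\Lambda^2$, and take $\chi=2/\lambda$. Then $D=2/\Lambda$, so $x\equiv1$ and the last integral in (28) vanishes.

It remains to compare $\mathcal N_p[\ell]$ with $n\Xi_\lambda$. Under $\mathbb E_{\phi_\lambda}$, the vector $y\in\mathbb R^{2n}$ is centered, isotropic and Gaussian. Moreover,

$$
\mathbb E_{\phi_\lambda}[\partial_\lambda\phi_\lambda]=n\,\partial_\lambda\Xi_\lambda=n\Big(\frac12-\int\frac{dp}{\Lambda^2}\Big)=0.
$$

Hence $|y|^2$ has mean $\lambda^2n$ and variance $\lambda^4n$. Since $\phi_\lambda-\ell=(|y|-\lambda\sqrt n)^2/(2\lambda)$, inequality (26) gives $\mathcal N_p[\ell]\ge n\Xi_\lambda-\lambda/2$.

Now (27) and (28) give

$$
E_n\ge\mathcal P(L/n)-O(\log\beta/\beta)-o(1).
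$$

The function $\mathcal P$ is a finite infimum of affine functions, so it is concave and continuous on $(0,\infty)$. Let $n\to\infty$ and then $\beta\to\infty$. ∎

## Appendix D: Proofs of Theorem 4 and Proposition 3

**Lemma 2.** *Fix a nonzero $\mathbf S\in\mathbb C^{N\times M}$ and a set $\mathcal L$ of elements. For $l\in\mathcal L$, let $\psi_l$ maximize $\operatorname{Re}(\psi_l\mathbf b_l^H\mathbf S^H\mathbf a_l)$. Then*

$$
\kappa\sum_{l\in\mathcal L}\psi_l\mathbf a_l\mathbf b_l^H=\kappa\sum_{l\in\mathcal L}\mathbf a_l'\mathbf b_l^H+\kappa|\mathcal L|\,w\,\mathbf M+\mathbf E,\qquad\mathbf M=\mathbb E\frac{\mathbf S\mathbf b\mathbf b^H}{|\mathbf S\mathbf b|},
$$

*where $(\mathbf a_l',\mathbf b_l)_l$ has the law of $(\mathbf a_l,\mathbf b_l)_l$ and $\mathbb E\|\mathbf E\|_F^2\le4$. Moreover,*

$$
\big\|\mathbf M-\mathbf S/\|\mathbf S\|_F\big\|_F\le\|\mathbf S\|/\|\mathbf S\|_F.
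$$

*Proof:* Put $\mathbf e_l=\mathbf S\mathbf b_l/|\mathbf S\mathbf b_l|$ and $g_l=\mathbf e_l^H\mathbf a_l$. The variable $g_l\sim\mathcal{CN}(0,1)$ is independent of $\mathbf b_l$. It determines $\psi_l$, and $\mathbb E[\psi_lg_l]=w$.

The vector $\mathbf a_l'=\psi_l(\mathbf a_l-g_l\mathbf e_l)+g_l\mathbf e_l$ is standard Gaussian and independent of $\mathbf b_l$. The differences

$$
(\psi_l\mathbf a_l-\mathbf a_l')\mathbf b_l^H=(\psi_l-1)g_l\mathbf e_l\mathbf b_l^H
$$

are independent, with mean $w\mathbf M$ and second moment at most $4M$. Since $4M\kappa^2L=4$, the first claim follows.

For the second, note that $\mathbb E[\mathbf S\mathbf b\mathbf b^H]=\mathbf S$, and test the difference against a matrix $\mathbf U$ with $\|\mathbf U\|_F=1$. Put $x=|\mathbf S\mathbf b|/\|\mathbf S\|_F$. By Cauchy–Schwarz and $\mathbb E|\mathbf U\mathbf b|^2=1$, the squared inner product is at most

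$$
\mathbb E(1-x)^2\le\mathbb E(1-x^2)^2=\|\mathbf S^H\mathbf S\|_F^2/\|\mathbf S\|_F^4\le\|\mathbf S\|^2/\|\mathbf S\|_F^2.\qquad∎
$$

*Proof of Theorem 4:* Let $\mathbf S_j$ be the channel formed by the first $j$ groups. All limits are in probability. We show by induction that

$$
\|\mathbf S_j-\widetilde{\mathbf S}_j\|_F=o(\sqrt N),\qquad\widetilde{\mathbf S}_j=\kappa\sum c_l\,\mathbf a_l'\mathbf b_l^H .
$$

The sum runs over those groups, and the vectors $\mathbf a_l',\mathbf b_l$ are independent and standard Gaussian. The weights $c_l$ are deterministic, bounded and constant on each group, with $L^{-1}\sum c_l^2\to\gamma_j$. This is clear for $j=1$.

Given $\mathbf B$, the matrix $\widetilde{\mathbf S}_j$ has the law of $\mathbf V\,(L^{-1}\sum c_l^2\mathbf b_l\mathbf b_l^H)^{1/2}$. Since $L/M\to\infty$, the last factor differs from $\sqrt{\gamma_j}\,\mathbf I$ by $o(1)$ in spectral norm. Hence

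$$
\|\mathbf S_j\|_F^2/N\to\gamma_j,\qquad\|\mathbf S_j\|=o(\sqrt N),\qquad f(\mathbf S_j)/N\to\mathcal C_c(\rho\gamma_j).
$$

The last limit also uses the Lipschitz bound on $f$.

Apply Lemma 2 to the next group, conditionally on the previous ones. Since $\kappa|\mathcal L|w\sim\nu\sqrt N/J$,

$$
\mathbf S_{j+1}=\Big(1+\frac\nu{J\sqrt{\gamma_j}}\Big)\mathbf S_j+\kappa\sum_{l\in\mathcal L}\mathbf a_l'\mathbf b_l^H+o(\sqrt N)
$$

in Frobenius norm. This has the required form, with $\gamma_{j+1}$ as in (12). ∎

*Proof of Proposition 3:* Apply Lemma 2 to all elements, with $\mathbf S=[\mathbf I_N\ \ \mathbf 0]$. By symmetry, $\mathbf M=N^{-1}\mathbb E|\mathbf S\mathbf b|\,\mathbf S$. The Gaussian Poincaré inequality gives $(\mathbb E|\mathbf S\mathbf b|)^2\ge N-1$. Hence

$$
\mathbf H(\psi)=s\mathbf S+\mathbf H'+\mathbf E,\qquad s^2\ge w^2\frac L{MN}\Big(1-\frac1N\Big),
$$

where $s$ is deterministic and the law of $\mathbf H'$ is invariant under multiplication by $e^{\jmath\theta}$.

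By the Cauchy–Binet formula, $e^f$ is a sum of squared moduli of holomorphic polynomials. So $\zeta\mapsto f(s\mathbf S+\zeta\mathbf H')$ is subharmonic, and

$$
\mathbb Ef(s\mathbf S+\mathbf H')\ge f(s\mathbf S)=N\log(1+\rho s^2).
$$

The term $\mathbf E$ costs at most $2\sqrt{\rho N}$. ∎

## References

[1] X. Zhang, X. Yu, and S. H. Song, "Outage probability and finite-SNR DMT analysis for IRS-aided MIMO systems: How large IRSs need to be?" arXiv:2111.15123.

[2] Q. Wu and R. Zhang, "Intelligent reflecting surface enhanced wireless network via joint active and passive beamforming," *IEEE Trans. Wireless Commun.*, vol. 18, no. 11, 2019.

[3] Q. Wu and R. Zhang, "Beamforming optimization for wireless network aided by intelligent reflecting surface with discrete phase shifts," *IEEE Trans. Commun.*, vol. 68, no. 3, 2020.

[4] J. Zhang, J. Liu, S. Ma, C.-K. Wen, and S. Jin, "Large system achievable rate analysis of RIS-assisted MIMO wireless communication with statistical CSIT," arXiv:2103.09161.

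[5] S. Zhang and R. Zhang, "Capacity characterization for intelligent reflecting surface aided MIMO communication," *IEEE J. Sel. Areas Commun.*, vol. 38, no. 8, 2020.

[6] N. S. Perović, L.-N. Tran, M. Di Renzo, and M. F. Flanagan, "Achievable rate optimization for MIMO systems with reconfigurable intelligent surfaces," arXiv:2008.09563.

[7] J. Vidal Alegría and O. Edfors, "On the closed-form (un-)solvability of RIS capacity optimization in MISO/SIMO," arXiv:2612.05518.

[8] C. Cai, X. Yuan, and Y.-J. A. Zhang, "RIS partitioning based scalable beamforming design for large-scale MIMO: Asymptotic analysis and optimization," arXiv:2203.08377.

[9] "MIMO communications with 1-bit RIS: Asymptotic analysis and over-the-air channel diagonalization," arXiv:2511.08534.

[10] T. Jiang and W. Yu, "Interference nulling using reconfigurable intelligent surface," arXiv:2112.13261.

[11] J. Wang, J. Sun, Z. Xiao, L. Liao, and Y. Liu, "Achieving interference-free degrees of freedom in cellular networks via RIS," arXiv:2410.06647.

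[12] B. Gulbahar, "Offline channel-independent QAOA angles for RIS power aggregation: Unit-circle phase dictionaries and infinite-size spin-glass limits," arXiv:2606.24540.

[13] A. M. Tulino and S. Verdú, *Random Matrix Theory and Wireless Communications*. Now Publishers, 2004.

[14] A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa, and J.-C. Mourrat, "Free energy of the Hopfield model," arXiv:2611.03306.

[15] F. Camilli, P. Contucci, and E. Mingione, "The solution of the Hopfield model with Gaussian patterns," arXiv:2610.32618.

[16] H.-B. Chen and J.-C. Mourrat, "On Hamilton–Jacobi equations and perceptron models," arXiv:2611.20870.

[17] P. M. Aronow and P. Lopatto, "Quantitative Parisi formulas and fluctuations in the Sherrington–Kirkpatrick model," preprint, 2026.

[18] H.-B. Chen, F.-H. Ho, and V. Issa, "A formula for the free energy of non-convex vector spin glasses," arXiv:2610.18744.

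[19] F. Guerra, "Broken replica symmetry bounds in the mean field spin glass model," *Commun. Math. Phys.*, vol. 233, 2003.

[20] J. Barbier and N. Macris, "The adaptive interpolation method: A simple scheme to prove replica formulas in Bayesian inference," *Probab. Theory Relat. Fields*, vol. 174, 2019.

[21] "Interpolation is all you need: Mean-field spin-glasses beyond convexity," arXiv:2612.24240.

[22] M. Aizenman, J. L. Lebowitz, and D. Ruelle, "Some rigorous results on the Sherrington–Kirkpatrick spin glass model," *Commun. Math. Phys.*, vol. 112, 1987.

[23] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*. Springer, 1991.

[24] R. Vershynin, *High-Dimensional Probability*. Cambridge Univ. Press, 2018.

[25] H. J. Brascamp and E. H. Lieb, "On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation," *J. Funct. Anal.*, vol. 22, 1976.
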